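\documentclass[a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\numberwithin{equation}{section}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Typ}{Typ}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Germ}{Germ}
\newcommand*{\N}{\mathbb N}
\newcommand*{\Z}{\mathbb Z}
\newcommand*{\F}{\mathbb F}
\newcommand*{\G}{\mathcal G}
\newcommand*{\K}{\mathcal K}
\newcommand*{\C}{\mathcal C}
\newcommand*{\I}{\mathcal I(\mu)}
\newcommand*{\inv}{^{-1}}
\newcommand*{\sbe}{\subseteq}

\begin{document}
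\title[Type semigroups of free actions]{Type semigroups of principal groupoids\\ and of free actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which monoids are type semigroups of second countable principal ample groupoids. They are the countable conical refinement monoids satisfying one further axiom: if $a+c=b+c$, then $a+d=b+d$ for some $d$ with $2d\leq c$. We also determine the type semigroups of free minimal actions of countable groups on the Cantor set. Every countable simple conical refinement monoid other than $\N$ occurs, with any order-unit, and the acting group may be taken to be $\F_\infty$. In general it cannot be taken to be finitely generated. As a consequence, every minimal Cantor action has the same equidecomposability relation as a free one.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Following Tarski, one attaches to an inverse semigroup $S$ of partial homeomorphisms of a totally disconnected space $X$ its \emph{type semigroup}. This is the commutative monoid with a generator $[U]$ for each compact open set $U\sbe X$, and relations
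\begin{equation}\label{eq:Relations}
 [\emptyset]=0,\qquad [U\sqcup V]=[U]+[V],\qquad [s(U)]=[U],
\end{equation}
where $s\in S$ and, in the last relation, $U\sbe\dom s$. Partial actions are included in this picture by way of the prefix expansion, which turns them into inverse semigroup actions \cite{Exel} and, as shown by Buss and Exel \cite{BussExel}, leaves their crossed products unchanged. The type semigroup is the dynamical counterpart of the monoid of projections of the crossed product. It is the standard tool for studying invariant measures, comparison, stable finiteness and pure infiniteness \cite{ABBL,BoenickeLi,RainoneSims}.

Which monoids arise in this way? A type semigroup is always conical and has refinement. Ara and Exel \cite{AraExel} used partial actions of free groups to embed every finitely generated conical monoid in a type semigroup. Wehrung \cite[Theorem~4.8.9]{Wehrung}, building on work of Dobbertin \cite{Dobbertin}, then realized every countable conical refinement monoid. These results do not make the stabilizers trivial. For free systems, the classical realization theorems concern dimension groups, which come from AF groupoids \cite{EHS} and, when simple and non-cyclic, from minimal homeomorphisms \cite{HPS}. The work closest to ours is that of Boldrini and Prasad \cite{BoldriniPrasad}, who combined Wehrung's theorem with a Baire category argument to obtain \emph{topologically} free minimal actions without dynamical comparison.

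Our first aim is to answer the question for systems with no isotropy at all, that is, for principal groupoids. These are the groupoids underlying Kumjian's $C^*$-diagonals \cite{Kumjian}. Absence of isotropy turns out to leave exactly one trace in the monoid, namely
\begin{equation}\label{eq:Rokhlin}
 a+c=b+c\quad\Longrightarrow\quad a+d=b+d\ \text{ for some $d$ with } 2d\leq c.
\end{equation}
Theorem~\ref{theo:Principal} says that a countable conical refinement monoid is the type semigroup of a principal ample groupoid if and only if it satisfies \eqref{eq:Rokhlin}. No cancellation or unperforation is assumed.

Our second aim is to answer it for free minimal group actions. Here the result is that freeness imposes no restriction: every countable simple conical refinement monoid other than $\N$ comes from a free minimal action of $\F_\infty$ on the Cantor set (Corollary~\ref{cor:Minimal}). More generally, we characterize the type semigroups of free actions without discrete orbits (Corollary~\ref{cor:Divisible}). In the last section we show that finitely generated groups would not be enough.

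Like Wehrung and Boldrini--Prasad, we work with the homeomorphisms preserving a monoid-valued measure, and the idea of choosing a generic subgroup of these is taken from \cite{BoldriniPrasad}. What has to be added is a way of getting rid of \emph{every} non-trivial isotropy element. We do so by modifying one generator at a time. At certain points, which we call lonely, a closed path cannot be opened by any small modification. There we use \eqref{eq:Rokhlin} to arrange that the path acts as the identity on a whole neighborhood.

Two related questions are not settled here. We do not characterize the type semigroups of free group actions having discrete orbits. Nor do we solve the analogous realization problem for von Neumann regular rings \cite{Ara}.

\section{Type semigroups and measures}

All monoids will be commutative, and $\N$ contains $0$. We write $a\leq b$ if $a+c=b$ for some $c$. A monoid $M$ is \emph{conical} if $a+b=0$ implies $a=b=0$. It is a \emph{refinement monoid} if, whenever $\sum_ia_i=\sum_jb_j$ (finite non-empty sums), there are $c_{ij}$ with $a_i=\sum_jc_{ij}$ and $b_j=\sum_ic_{ij}$. An \emph{order-unit} is an element $u$ such that every element is below a multiple of $u$. We call $M$ \emph{simple} if $M\neq0$ and all non-zero elements are order-units.

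By a \emph{space} we mean a second countable, locally compact, totally disconnected Hausdorff space $X$. The countable set of its compact open subsets is denoted by $\K(X)$. An \emph{ample groupoid} is a second countable \'etale groupoid $\G$ whose unit space $X$ is a space in this sense. It is \emph{principal} if its isotropy groups are trivial. We define $\Typ(\G)$ by \eqref{eq:Relations}, with $s$ ranging over the compact open bisections.

We shall use the following standard description of this monoid; see \cite{BoenickeLi,RainoneSims} and \cite[Chapter~4]{Wehrung}. Let $\tilde\G$ be the product of $\G$ with the full equivalence relation on $\N$, so that its unit space is $X\times\N$. Then $\Typ(\G)$ is the set of compact open subsets of $X\times\N$, two of them being identified when they are the source and the range of a compact open bisection of $\tilde\G$. Addition is given by disjoint union. In particular, $\Typ(\G)$ is a countable conical refinement monoid.

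\begin{definition}\label{def:Measure}
Let $M$ be a conical refinement monoid and let $X$ be a space. A \emph{V-measure} is a map $\mu\colon\K(X)\to M$ such that
\begin{enumerate}[(i)]
\item $\mu(U\sqcup V)=\mu(U)+\mu(V)$,
\item $\mu(U)=0$ if and only if $U=\emptyset$, and
\item if $\mu(U)=a+b$, then $U=A\sqcup B$ with $\mu(A)=a$ and $\mu(B)=b$.
\end{enumerate}
We say that $\mu$ is \emph{generating} if its range generates $M$. We write $\I$ for the inverse semigroup of all $\mu$-preserving homeomorphisms between compact open subsets of $X$.
\end{definition}

For instance, $U\mapsto[U]$ is a generating V-measure with values in $\Typ(\G)$, for any ample groupoid $\G$. Observe that $\I$ is closed under restriction to compact open sets, and under finite unions of maps with disjoint domains and disjoint ranges.

The next result is due to Dobbertin and Vaught; see \cite{Dobbertin} or \cite[Section~4.6]{Wehrung}.

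\begin{theorem}\label{theo:Dobbertin}
Let $M$ be a countable conical refinement monoid.
\begin{enumerate}[(i)]
\item For each $u\in M$ there are a compact space $X_u$ and a V-measure $\mu\colon\K(X_u)\to M$ with $\mu(X_u)=u$.
\item If $\mu\colon\K(X)\to M$ is a V-measure and $\mu(U)=\mu(V)$, then some element of $\I$ has domain $U$ and range $V$.
\end{enumerate}
\end{theorem}

If $u$ is an order-unit, the measure in (i) is generating, by refinement. In any case, the disjoint union of all the $X_u$ carries a generating V-measure.

Given a countable inverse subsemigroup $S\sbe\I$ whose domains cover $X$, let $\Germ(S)$ be its groupoid of germs. Here two maps have the same germ at $x$ when they agree near $x$. Thus $\Germ(S)$ is principal if and only if every $s\in S$ is the identity near each point of its fixed set $\Fix(s)$.

\begin{lemma}\label{lem:Recognition}
Let $\mu\colon\K(X)\to M$ be a generating V-measure and let $S$ be as above. Suppose that $[U]=[V]$ in $\Typ(\Germ(S))$ whenever $\mu(U)=\mu(V)$. Then $[U]\mapsto\mu(U)$ defines an isomorphism $\Typ(\Germ(S))\cong M$.
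\end{lemma}
\begin{proof}
The map respects \eqref{eq:Relations} and is surjective. Suppose that $\sum_i\mu(U_i)=\sum_j\mu(V_j)$. By refinement and Definition~\ref{def:Measure}(iii), we may write $U_i=\bigsqcup_jU_{ij}$ and $V_j=\bigsqcup_iV_{ij}$ with $\mu(U_{ij})=\mu(V_{ij})$. Hence $\sum_i[U_i]=\sum_j[V_j]$.
\end{proof}

\section{The Rokhlin property}

\begin{definition}
A monoid $M$ has the \emph{Rokhlin property} if \eqref{eq:Rokhlin} holds for all $a,b,c\in M$.
\end{definition}

Cancellative monoids have this property, as one sees by taking $d=0$. For an example without it, consider the partial shift on $\N\cup\{\infty\}$. Its type semigroup is
$$\langle a,c\mid a+c=c\rangle=\{na: n\geq0\}\cup\{nc: n\geq1\}.$$
Here $a+d=0+d$ only when $d=nc$ with $n\geq 1$, and then $2d\not\leq c$.

The proof below is the familiar marker argument, with a maximal independent set chosen greedily as in \cite{KST}.

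\begin{proposition}\label{prop:Necessity}
If all isotropy groups of the ample groupoid $\G$ are torsion groups, then $\Typ(\G)$ has the Rokhlin property.
\end{proposition}
\begin{proof}
Suppose that $a+c=b+c$, and represent $a,b,c$ by pairwise disjoint compact open sets $A,B,C\sbe X\times\N$. Some compact open bisection of $\tilde\G$ induces a homeomorphism $g\colon A\sqcup C\to B\sqcup C$.

If $g(x)=x$, the corresponding arrow has finite order $n$. As the unit space is open, $g^n$ is the identity on a compact open neighborhood $V$ of $x$. The set $V\cup g(V)\cup\dots\cup g^{n-1}(V)$ is invariant and contained in $C$. Finitely many such sets cover $\Fix(g)$. Removing them from $C$, we obtain a compact open set $C'\sbe C$ such that $g$ maps $A\sqcup C'$ onto $B\sqcup C'$ without fixed points.

Partition $P=\{x\in C': g(x)\in C'\}$ into compact open sets $P_1,\dots,P_m$ with $P_j\cap g(P_j)=\emptyset$. Put $D_0=\emptyset$ and
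$$D_j=D_{j-1}\cup\big(P_j\setminus(g(D_{j-1})\cup g\inv(D_{j-1}))\big).$$
With $D=D_m$, the sets $D$ and $g(D)$ are disjoint subsets of $C'$, so $d=[D]$ satisfies $2d\leq c$. Moreover $P\sbe D\cup g(D)\cup g\inv(D)$. Hence, if three consecutive points $x,g(x),g^2(x)$ lie in $C'$, one of them lies in $D$.

It follows that the forward orbit of a point of $A\sqcup D$ enters $B\sqcup D$ after one, two or three steps. Likewise, the backward orbit of a point of $B\sqcup D$ enters $A\sqcup D$ after one, two or three steps. The first entry map is therefore a bijection $A\sqcup D\to B\sqcup D$, given by powers of $g$ on the members of a compact open partition. Thus $a+d=b+d$.
\end{proof}

\section{Lonely points and fixed points}

In this section we fix a V-measure $\mu\colon\K(X)\to M$, with $M$ countable. We write $x\approx y$ if $s(x)=y$ for some $s\in\I$. This is an equivalence relation on $X$.

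\begin{definition}
Let $K\in\K(X)$. A point $x\in K$ is \emph{lonely in $K$} if it is not equivalent to any other point of $K$. The set of these points is denoted by $L(K)$.
\end{definition}

If $x\in K\setminus L(K)$, there is $s\in\I$ with $x\in\dom s$ whose domain and range are disjoint subsets of $K$. In particular, $L(K)$ is closed.

We first show that fixed points can be removed away from the lonely points.

\begin{lemma}\label{lem:Removal}
Let $g\in\I$ have domain $K$, and let $W$ be an open set containing $L(K)$. Then there are a compact open set $O\sbe K$ and an element $\sigma\in\I$ with domain and range $K$, such that $\sigma$ is the identity on $K\setminus O$ and
$$\Fix(g\sigma)\sbe W\setminus O.$$
\end{lemma}
\begin{proof}
Cover the compact set $K\setminus W$ by the domains $D_1,\dots,D_m\sbe K$ of elements $s_1,\dots,s_m\in\I$ with $s_j(D_j)\sbe K\setminus D_j$. We shall construct $\sigma_j$ and $O_j$, with $\sigma_j$ equal to the identity on $K\setminus O_j$, such that
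$$\Fix(g\sigma_j)\cap(O_j\cup D_1\cup\dots\cup D_j)=\emptyset.$$
The case $j=m$ is the assertion. To begin, take $\sigma_0=\mathrm{id}_K$ and $O_0=\emptyset$.

For the inductive step, put $h=g\sigma_{j-1}$, $s=s_j$ and $P=\Fix(h)\cap D_j$. The compact sets $P$ and $s(P)$ are disjoint, $h(P)=P$, and $h$ is injective. Therefore $h(P)\cap s(P)=\emptyset$ and $h(s(P))\cap P=\emptyset$. By compactness, there is a compact open set $E$ with $P\sbe E\sbe D_j$ such that
\begin{equation}\label{eq:Apart}
 h(E)\cap s(E)=\emptyset\quad\text{and}\quad h(s(E))\cap E=\emptyset.
\end{equation}
Let $\tau$ be the involution of $K$ given by $s$ on $E$, by $s\inv$ on $s(E)$, and by the identity elsewhere. By \eqref{eq:Apart}, $h\tau$ has no fixed point in $E\cup s(E)$, and it agrees with $h$ off this set. So $\sigma_j=\sigma_{j-1}\tau$ and $O_j=O_{j-1}\cup E\cup s(E)$ are as required.
\end{proof}

If $x\in L(A)\cap B$, then every element of $\I$ with domain $A$ and range $B$ fixes $x$. The most one can ask for is that it be the identity near $x$. This is the only place where the Rokhlin property enters the construction.

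\begin{lemma}\label{lem:Identity}
Suppose that $M$ has the Rokhlin property and that $\mu(A)=\mu(B)$. Then there is $g\in\I$, with domain $A$ and range $B$, which is the identity on a compact open set $U$ satisfying $L(A)\cap B\sbe U\sbe A\cap B$.
\end{lemma}
\begin{proof}
Let $a=\mu(A\setminus B)$, $b=\mu(B\setminus A)$ and $c=\mu(A\cap B)$, and choose $d$ as in \eqref{eq:Rokhlin}. There are disjoint compact open sets $D,D'\sbe A\cap B$ of measure $d$. By Theorem~\ref{theo:Dobbertin}(ii), no point of $D$ is lonely in $A$, so $U=(A\cap B)\setminus D$ contains $L(A)\cap B$. Since
$$\mu(A\setminus U)=a+d=b+d=\mu(B\setminus U),$$
the same theorem allows us to extend $\mathrm{id}_U$ to the desired map.
\end{proof}

The following notion will serve to keep track of closed paths that act trivially.

\begin{definition}
A \emph{folding} is a map $q\colon X\to X$ which agrees near each point with some element of $\I$.
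\end{definition}

A folding is a local homeomorphism and satisfies $q(x)\approx x$. Compositions of foldings are foldings. If a folding is injective on a compact open set, its restriction to that set belongs to $\I$.

\begin{proposition}\label{prop:Key}
Suppose that $M$ has the Rokhlin property. Let $q$ be a folding and let $t,v\in\I$, with $\dom t=K$ and $\ran t\sbe\dom v$. Then there are an element $t'\in\I$ with the same domain and range as $t$, a compact open set $N\sbe K$, and a folding $p$, such that
\begin{enumerate}[(i)]
\item $\Fix(vt')\sbe N$, and
\item $pqt'=pq$ on $N$.
\end{enumerate}
\end{proposition}
\begin{proof}
Distinct points of $L(K)$ are inequivalent, so $q$ and $qt$ are injective on $L(K)$. A continuous, locally injective map of metrizable spaces which is injective on a compact set is injective on a neighborhood of it. We may thus choose a compact open set $K_0$, with $L(K)\sbe K_0\sbe K$, such that $q$ is injective on each of $K_0$ and $t(K_0)$.

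The sets $A=q(K_0)$ and $B=q(t(K_0))$ both have measure $\mu(K_0)$. Let $g\colon A\to B$ and $U$ be given by Lemma~\ref{lem:Identity}. Define
$$t_1=\begin{cases}(q|_{t(K_0)})\inv\, g\, q&\text{on }K_0,\\ t&\text{on }K\setminus K_0.\end{cases}$$
Then $t_1\in\I$ has the same domain and range as $t$, and $qt_1=gq$ on $K_0$. Since $q$ maps $L(K)$ into $L(A)$, the compact open set
$$W=\{x\in K_0: q(x)\in U\cup(A\setminus B)\}$$
contains $L(K)$. Apply Lemma~\ref{lem:Removal} to $vt_1$ and $W$ to obtain $\sigma$ and $O$, and put $t'=t_1\sigma$ and $N=W\setminus O$. Then (i) holds, and $t'=t_1$ on $N$.

Let $p$ be the folding given by $g$ on $q(N)$ and by the identity elsewhere. As $q(N)\cap B\sbe U$, the map $p$ is the identity on $B$. For $x\in N$ we have $gq(x)\in B$, and so
$$pqt'(x)=pgq(x)=gq(x)=pq(x).$$
This is (ii).
\end{proof}

\section{Principal groupoids}

We keep the V-measure $\mu$. Fix also a countable family of pairs $(A_i,B_i)$ of compact open sets with $\mu(A_i)=\mu(B_i)$. A \emph{system} is a family $\theta=(\theta_i)$, where $\theta_i\in\I$ has domain $A_i$ and range $B_i$.

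The symbols $i$ and $i\inv$ will be called \emph{letters}, and we put $\theta_{i\inv}=\theta_i\inv$. For a letter $l$ and a set $C$, we abbreviate $\theta_l(C\cap\dom\theta_l)$ to $\theta_l(C)$. For a non-empty word $w=l_k\cdots l_1$, let $\theta_w=\theta_{l_k}\cdots\theta_{l_1}$. Each $x\in\dom\theta_w$ determines a \emph{path}
$$x_0=x,\qquad x_j=\theta_{l_j}(x_{j-1})\quad(1\leq j\leq k).$$
If $l_j$ is $i$ or $i\inv$, we say that the $j$-th step has \emph{index} $i$. Its \emph{base} is $x_{j-1}$ in the first case and $x_j$ in the second. The path is a \emph{circuit} if $x_k=x_0$, the points $x_0,\dots,x_{k-1}$ are distinct, and $w$ is not of the form $l\inv l$.

\begin{definition}
A \emph{test of index $i$} is a pair $(w,D)$, where $D\in\K(X)$ and $w=l_k\cdots l_1$ is a word with $l_1=i$ and $l_k\neq i\inv$. For a system $\theta$, we let $K_{w,D}(\theta)$ be the compact open set
$$\{x\in D\cap\dom\theta_w: x_j\notin D\text{ for }0<j<k\}.$$
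\end{definition}

There are only countably many tests, and they detect all circuits.

\begin{lemma}\label{lem:Detect}
Let $z$ be the base of a step of index $i$ in a circuit of $\theta$. Then there is a test $(w,D)$ of index $i$ such that $z\in K_{w,D}(\theta)$ and $\theta_w(z)=z$.
\end{lemma}
\begin{proof}
After rotating the circuit, and reversing it if necessary, we may assume that $x_0=z$ and $l_1=i$. If $l_k=i\inv$, then $k\geq2$ and $x_{k-1}=\theta_i(z)=x_1$. This gives $k=2$ and $w=i\inv i$, which is excluded. Now take for $D$ a compact open neighborhood of $z$ containing none of $x_1,\dots,x_{k-1}$.
\end{proof}

The point of the definition is that, however often $i$ occurs in $w$, a path starting in $K_{w,D}(\theta)$ uses the restriction of $\theta_i$ to $D$ only once.

\begin{lemma}\label{lem:Once}
Let $(w,D)$ be a test of index $i$, and put $v=\theta_{l_k}\cdots\theta_{l_2}$, with $v=\mathrm{id}_{B_i}$ if $k=1$. Let $K\sbe K_{w,D}(\theta)$ be compact open. Suppose that $\theta'$ is obtained from $\theta$ by replacing $\theta_i|_K$ with an element of $\I$ having the same domain and range. Then $K_{w,D}(\theta')=K_{w,D}(\theta)$, and $\theta'_w=v\theta_i'$ on this set.
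\end{lemma}
\begin{proof}
Let $T$ be the set of all $y_1\in B_i$ such that the points $y_j=\theta_{l_j}(y_{j-1})$, $2\leq j\leq k$, are defined and $y_1,\dots,y_{k-1}\notin D$. Since $l_k\neq i\inv$, every step of index $i$ in the sequence $y_1,\dots,y_k$ has its base outside $D$, where $\theta_i$ and $\theta_i'$ agree. So the sequence is also a path for $\theta'$. By symmetry, $\theta$ and $\theta'$ define the same set $T$ and the same map $v|_T$.

Finally, $K_{w,D}(\theta)=D\cap\theta_i\inv(T)$. This set is unchanged because $\theta_i'(K)=\theta_i(K)\sbe T$.
\end{proof}

For a finite set $\C\sbe\K(X)$, write $\theta\sim_\C\theta'$ if $\theta_l(C)=\theta_l'(C)$ for all $C\in\C$ and all letters $l$. This is an equivalence relation on systems.

\begin{lemma}\label{lem:Stable}
Let $(w,D)$ be a test and let $F\in\K(X)$. Suppose that $\theta_w$ has no fixed point in $K_{w,D}(\theta)\setminus F$. Then there is a finite set $\C$ such that the same is true of every system $\theta'\sim_\C\theta$. Only the equalities $\theta_l(C)=\theta'_l(C)$ for the letters of $w$ and their inverses are needed.
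\end{lemma}
\begin{proof}
Let $T_k=\ran\theta_{l_k}$, and let $T_j=\theta_{l_{j+1}}\inv(T_{j+1})\setminus D$ for $0<j<k$. Then $K_{w,D}(\theta)=D\cap\theta_{l_1}\inv(T_1)$. Including all $T_j$ in $\C$ therefore ensures that $K_{w,D}(\theta')=K_{w,D}(\theta)$.

Next, partition $K_{w,D}(\theta)\setminus F$ into finitely many compact open sets $C$ with $\theta_w(C)\cap C=\emptyset$. Including all sets $\theta_{l_j}\cdots\theta_{l_1}(C)$, $0\leq j<k$, in $\C$ ensures that $\theta'_w(C)=\theta_w(C)$.
\end{proof}

\begin{definition}
A \emph{stage} consists of a system $\theta$, compact open sets $F_i\sbe A_i$, and a folding $q$, such that $q\theta_i=q$ on $F_i$ for every $i$.
\end{definition}

\begin{proposition}\label{prop:Step}
Suppose that $M$ has the Rokhlin property. Given a stage $(\theta,(F_j),q)$, a finite set $\C\sbe\K(X)$ and a test $(w,D)$ of index $i$, there is a stage $(\theta',(F_j'),q')$ such that
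\begin{enumerate}[(i)]
\item $\theta'\sim_\C\theta$,
\item $F_j\sbe F_j'$, and $\theta_j'=\theta_j$ on $F_j$, for all $j$, and
\item $\theta_w'$ has no fixed point in $K_{w,D}(\theta')\setminus F_i'$.
\end{enumerate}
\end{proposition}
\begin{proof}
Partition $K_{w,D}(\theta)\setminus F_i$ into compact open sets $K_1,\dots,K_m$, so finely that each of the sets $K_r$ and $\theta_i(K_r)$ is contained in or disjoint from each member of $\C$. Let $v$ be as in Lemma~\ref{lem:Once}, and put $q_0=q$.

For $r=1,\dots,m$, apply Proposition~\ref{prop:Key} to the folding $q_{r-1}$ and the maps $\theta_i|_{K_r}$ and $v$. Call the results $t_r'$, $N_r$ and $p_r$, and let $q_r=p_rq_{r-1}$. Define $\theta'$ by replacing each $\theta_i|_{K_r}$ with $t_r'$. Put $q'=q_m$, $F_i'=F_i\cup N_1\cup\dots\cup N_m$, and $F_j'=F_j$ for $j\neq i$.

The identities $q\theta_j=q$ on $F_j$ and $q_rt_r'=q_r$ on $N_r$ survive composition with foldings on the left, so we have defined a stage. Condition (i) follows from the choice of the partition, and (ii) is clear. By Lemma~\ref{lem:Once}, the set $K_{w,D}$ is unchanged and $\theta_w'=vt_r'$ on $K_r$, which gives (iii).
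\end{proof}

We can now prove our main result.

\begin{theorem}\label{theo:Principal}
For a monoid $M$, the following are equivalent:
\begin{enumerate}[(i)]
\item $M\cong\Typ(\G)$ for a principal ample groupoid $\G$;
\item $M\cong\Typ(\G)$ for an ample groupoid $\G$ with torsion isotropy groups;
\item $M$ is a countable conical refinement monoid with the Rokhlin property.
\end{enumerate}
In this case, given any generating V-measure $\mu\colon\K(X)\to M$, one may choose $\G$ in \textup{(i)} with unit space $X$, the isomorphism being $[U]\mapsto\mu(U)$. In particular, any order-unit of $M$ may be realized as the class of a compact unit space.
\end{theorem}
\begin{proof}
It is trivial that (i) implies (ii), and (ii) implies (iii) by Proposition~\ref{prop:Necessity}. Assume (iii), and take a generating V-measure $\mu\colon\K(X)\to M$. Let $(A_i,B_i)$ run through \emph{all} pairs of compact open sets of equal measure. Enumerate the tests as $(w_n,D_n)$ and the compact open sets as $U_n$, $n\geq1$, allowing repetitions, and let $i_n$ be the index of the $n$-th test.

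By Theorem~\ref{theo:Dobbertin}(ii) there is a system $\theta^0$. With $F_i^0=\emptyset$ and $q_0=\mathrm{id}_X$ it forms a stage. Put $\C_0=\emptyset$. For $n\geq1$, obtain the stage $(\theta^n,(F_i^n),q_n)$ from the preceding one by applying Proposition~\ref{prop:Step} with $\C_{n-1}$ and $(w_n,D_n)$. Then let $\C_n$ consist of $\C_{n-1}$, the set $U_n$, and the sets provided by Lemma~\ref{lem:Stable} for $\theta^n$, this test, and $F=F^n_{i_n}$.

For each letter $l$ and each $C\in\K(X)$, the sequence $\theta_l^n(C)$ is eventually constant. For the letters $i$ and $i\inv$, the eventual values define mutually inverse, $\mu$-preserving isomorphisms between the Boolean algebras $\K(A_i)$ and $\K(B_i)$. By Stone duality they come from a system $\theta$. For all $n$ we have $\theta\sim_{\C_n}\theta^n$, and $\theta_i=\theta_i^n$ on $F_i^n$. Consequently,
\begin{gather}
 q_n\theta_i=q_n\ \text{ on }F_i^n\quad\text{for all $i$ and $n$},\label{eq:Folded}\\
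 \Fix(\theta_{w_n})\cap K_{w_n,D_n}(\theta)\sbe F^n_{i_n}\quad\text{for all }n\geq 1.\label{eq:Caught}
\end{gather}

Let $S$ be the inverse semigroup generated by the $\theta_i$, and let $\G=\Germ(S)$. By Lemma~\ref{lem:Recognition}, $\mu$ induces an isomorphism $\Typ(\G)\cong M$. It remains to prove that, if $\theta_w(x)=x$, then $\theta_w$ is the identity near $x$. We argue by induction on the length of the path $x_0,\dots,x_k$.

Suppose first that the path is a circuit. By Lemma~\ref{lem:Detect} and \eqref{eq:Caught}, the base of each step of index $i$ belongs to $F_i^n$ for all large $n$. Fix one $n$ which works for every step. The sets $F_i^n$ are open, so \eqref{eq:Folded} gives $q_n\theta_{l_j}=q_n$ near $x_{j-1}$ for every $j$. Hence $q_n\theta_w=q_n$ near $x$. As $q_n$ is injective near $x$ and $\theta_w(x)=x$, the map $\theta_w$ is the identity near $x$.

If $w=l\inv l$, there is nothing to prove. In the remaining case, $x_j=x_{j'}$ for some $j<j'$ with $(j,j')\neq(0,k)$. By induction, the subword leading from $x_j$ to $x_{j'}$ acts as the identity near $x_j$. Deleting it does not change $\theta_w$ near $x$, and the induction hypothesis applies to the shorter word which is left.
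\end{proof}

\begin{remark}
Assigning $\theta_w$ to each non-trivial reduced word $w$ defines a partial action of a free group, and hence an action of its prefix expansion \cite{Exel,BussExel}. The groupoid constructed above consists of the germs of the partial homeomorphisms in this action. In terms of $C^*$-algebras, Theorem~\ref{theo:Principal} together with \cite{Kumjian} describes all type semigroups of separable $C^*$-diagonal pairs whose diagonal has totally disconnected spectrum. They include the positive cone of every countable Riesz group, perforated or not.
\end{remark}

\section{Free actions on the Cantor set}

For an action of a countable group on a space, the type semigroup is that of the transformation groupoid. Recall that a monoid is \emph{weakly divisible} if each element has the form $2a+3b$.

\begin{lemma}\label{lem:NoLonely}
Let $\mu\colon\K(X)\to M$ be a V-measure, with $M$ countable. Suppose that $M$ is weakly divisible, or that $M$ is simple and not isomorphic to $\N$. Then $L(K)=\emptyset$ for all $K\in\K(X)$.
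\end{lemma}
\begin{proof}
If $\mu(K)=2a+3b$, then $K$ is a disjoint union of two sets of measure $a$ and three of measure $b$. So it has no lonely point, by Theorem~\ref{theo:Dobbertin}(ii).

Now let $M$ be simple, and suppose that $x\in L(K)$. If $K\neq\{x\}$, take a non-empty compact open set $U\sbe K\setminus\{x\}$. We have $\mu(K)\leq n\mu(U)$ for some $n$. By refinement, $K$ splits into compact open sets of measure at most $\mu(U)$, and each of these can be mapped into $U$ by an element of $\I$. This is impossible, since $x$ is lonely. Thus $K=\{x\}$, and $a=\mu(K)$ is not a sum of two non-zero elements.

Every element of $M$ is below a multiple of $a$ and so, by refinement, is itself a multiple of $a$. A refinement of $ma=na$, with $m,n\geq1$, has exactly one non-zero entry in each row and each column, whence $m=n$. As $M$ is conical, we conclude that $M\cong\N$.
\end{proof}

When $X$ is compact, let $\Aut(\mu)$ be the group of $\mu$-preserving homeomorphisms of $X$. It is a Polish group, with the sets $\{\sigma:\sigma(U)=V\}$, $U,V\in\K(X)$, as a subbasis. For $1\leq n\leq\infty$, we identify the Polish space $\Aut(\mu)^n$ with the set of $\mu$-preserving actions of the free group $\F_n$.

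\begin{theorem}\label{theo:Generic}
Let $X$ be compact and let $\mu\colon\K(X)\to M$ be a generating V-measure such that $L(K)=\emptyset$ for all $K\in\K(X)$.
\begin{enumerate}[(i)]
\item For $1\leq n\leq\infty$, the free actions of $\F_n$ form a comeager subset of $\Aut(\mu)^n$.
\item For a comeager set of free actions of $\F_\infty$, the map $[U]\mapsto\mu(U)$ is an isomorphism from the type semigroup onto $M$.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) The elements of $\Aut(\mu)^n$ are the systems for $n$ pairs with $A_i=B_i=X$. For a test $(w,D)$ of index $i$, let $\Omega_{w,D}$ be the set of $\theta$ such that $\theta_w$ has no fixed point in $K_{w,D}(\theta)$. It is open by Lemma~\ref{lem:Stable}.

To see that it is dense, let $\theta$ and a finite set $\C\sbe\K(X)$ be given. Partition $K_{w,D}(\theta)$ into sets $K_r$ as in the proof of Proposition~\ref{prop:Step}. Lemma~\ref{lem:Removal}, with $W=\emptyset$, gives $\sigma_r\in\I$ with domain and range $K_r$ such that $\theta_w\sigma_r$ has no fixed point. Replacing each $\theta_i|_{K_r}$ by $\theta_i\sigma_r$ yields a system $\theta'\sim_\C\theta$, and $\theta'\in\Omega_{w,D}$ by Lemma~\ref{lem:Once}.

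If $\theta$ belongs to all $\Omega_{w,D}$, it has no circuits, by Lemma~\ref{lem:Detect}. But a shortest non-empty reduced word having a fixed point would give a circuit. Hence the action is free.

(ii) Let $U$ and $V$ be disjoint compact open sets of equal measure. Some involution in $\Aut(\mu)$ exchanges them. So the set of $\theta\in\Aut(\mu)^\infty$ such that $\theta_i(U)=V$ for some $i$ is open and dense. Let $\theta$ be a free action lying in all of these countably many sets.

Now let $U$ and $V$ be arbitrary compact open sets of equal measure. By Theorem~\ref{theo:Dobbertin}(ii) and Lemma~\ref{lem:Removal}, there is $g\colon U\to V$ in $\I$ without fixed points. Partition $U$ into compact open sets $C$ with $C\cap g(C)=\emptyset$. Then $[C]=[g(C)]$ in the type semigroup of $\theta$, and hence $[U]=[V]$. The groupoid of germs of a free action is its transformation groupoid, so Lemma~\ref{lem:Recognition} finishes the proof.
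\end{proof}

\begin{corollary}\label{cor:Minimal}
Let $M$ be a monoid and let $u\in M$ be non-zero. The following are equivalent:
\begin{enumerate}[(i)]
\item $M$ is a countable simple conical refinement monoid, and $M\not\cong\N$;
\item $M$ is the type semigroup of a free minimal action of $\F_\infty$ on the Cantor set $X$, with $[X]=u$;
\item $M$ is the type semigroup of a minimal action of a countable group on the Cantor set.
\end{enumerate}
\end{corollary}
\begin{proof}
An action on a non-empty compact space is minimal exactly when finitely many translates of each non-empty compact open set cover the space, that is, when its type semigroup is simple. Over the Cantor set, every non-zero type is a sum of two non-zero types. Thus (iii) implies (i). It is trivial that (ii) implies (iii).

Given (i), apply Lemma~\ref{lem:NoLonely} and Theorem~\ref{theo:Generic} to the space $X_u$ of Theorem~\ref{theo:Dobbertin}. This space is a Cantor set, because an isolated point $x$ would be lonely in $\{x\}$.
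\end{proof}

In particular, the simple monoids used in \cite{BoldriniPrasad} are realized by free actions. Applying Theorem~\ref{theo:Generic} to the V-measure $U\mapsto[U]$ of a given action, we also obtain:

\begin{corollary}
For every minimal action of a countable group on the Cantor set $X$, there is a free minimal action of $\F_\infty$ on $X$ such that the identity map of $\K(X)$ induces an isomorphism of type semigroups. The two actions have the same equidecomposable pairs of clopen sets and the same invariant probability measures.
\end{corollary}

Minimality may be relaxed. Call an orbit \emph{discrete} if some open set meets it in exactly one point.

\begin{corollary}\label{cor:Divisible}
Let $M$ be a countable conical refinement monoid with an order-unit $u\neq0$. The following are equivalent:
\begin{enumerate}[(i)]
\item $M$ is weakly divisible;
\item $M$ is the type semigroup of a free action of $\F_\infty$ on the Cantor set $X$, without discrete orbits and with $[X]=u$;
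\item $M$ is the type semigroup of an action of a countable group on a compact space, without discrete orbits.
\end{enumerate}
\end{corollary}
\begin{proof}
Assuming (i), Lemma~\ref{lem:NoLonely} and Theorem~\ref{theo:Generic} give a free action on the Cantor set $X_u$ with type semigroup $M$. Counting the points of a fixed orbit defines a homomorphism $M\to\N\cup\{\infty\}$. By weak divisibility it omits the value $1$, so the orbit is not discrete. This proves (ii), which trivially implies (iii).

Assume (iii), and let $K$ be compact open. Cover $K$ by compact open sets $D_1,\dots,D_m\sbe K$ for which there are group elements $\gamma_j$ with $\gamma_jD_j\sbe K\setminus D_j$. We define maps $r_j\colon K\to K$, locally given by group elements, starting from $r_0=\mathrm{id}_K$. Each is a finite covering of its image, so the set $E_j$ of points which are alone in their $r_j$-fiber is compact open. Let $r_j=r_{j-1}\gamma_j$ on $D_j\cap E_{j-1}$, and $r_j=r_{j-1}$ elsewhere.

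Then $E_j\sbe E_{j-1}\setminus D_j$, whence $E_m=\emptyset$. Trivializing the covering $r_m$, we see that $[K]$ is a sum of elements $n[C]$ with $n\geq2$, and so has the form $2a+3b$. The classes $[K]$ generate $M$, and (i) follows.
\end{proof}

\section{Finitely generated groups}

We conclude by showing that the infinite rank of the group in Corollary~\ref{cor:Minimal} is unavoidable. The reason is that the number of generators bounds the failure of cancellation.

\begin{proposition}\label{prop:Bound}
Let a group with generators $\gamma_1,\dots,\gamma_n$ act on a compact space $X$, and put $u=[X]$. If $a+c=b+c$ in the type semigroup, then $a+3nu=b+3nu$.
\end{proposition}
\begin{proof}
The assignment $1_U\mapsto[U]$ extends to a surjective homomorphism $f\mapsto[f]$ from $C(X,\N)$ to the type semigroup. Write $a=[f]$ and $b=[g]$. The hypothesis implies that $f$ and $g$ have the same image in the coinvariants of $C(X,\Z)$, so that
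$$g=f+\sum_{i=1}^n(\gamma_ih_i-h_i)\quad\text{for some }h_i\in C(X,\Z).$$
Choose an integer $m\geq1$ bounding all $|h_i|$. For $0\leq r\leq m$, put
$$h_{i,r}=\lfloor rh_i/m\rfloor\quad\text{and}\quad f_r=f+\sum_{i=1}^n(\gamma_ih_{i,r}-h_{i,r}).$$
Then $f_0=f$, $f_m=g$, and $f_r\geq(1-\frac rm)f+\frac rmg-n\geq-n$.

Fix $r<m$. We have $h_{i,r+1}-h_{i,r}=1_{P_i}-1_{Q_i}$ for suitable compact open sets $P_i$ and $Q_i$. The function $e=f_r+3n-\sum_i(1_{P_i}+1_{\gamma_iQ_i})$ is non-negative, and
$$f_r+3n=e+\sum_i(1_{P_i}+1_{\gamma_iQ_i}),\qquad f_{r+1}+3n=e+\sum_i(1_{\gamma_iP_i}+1_{Q_i}).$$
Hence $[f_r+3n]=[f_{r+1}+3n]$ for every $r<m$, and the result follows.
\end{proof}

\begin{corollary}
There is a free minimal action of $\F_\infty$ on the Cantor set whose type semigroup is not isomorphic to that of any action of a finitely generated group on a compact space.
\end{corollary}
\begin{proof}
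Let $H$ be the vector space over $\Z/2$ with basis $e_1,e_2,\dots$, and let $H_m$ be the span of $e_1,\dots,e_m$. Consider
$$M_0=\{0\}\cup\{(m,h): m\geq1,\ h\in H/H_m\},$$
where $(m,h)+(m',h')=(m+m',h+h')$, the second coordinate being computed in $H/H_{m+m'}$. This is a countable simple conical monoid. With $a_k=(1,e_k)$ and $b=(1,0)$, we have
\begin{equation}\label{eq:Late}
 a_k+mb=b+mb\iff k\leq m+1.
\end{equation}

By \cite[Corollary~2.7]{WehrungSimple}, every simple conical monoid embeds in a simple conical refinement monoid. Embed $M_0$ in this way, and repeatedly adjoin refinements and witnesses for the inequalities expressing simplicity. This produces a countable simple conical refinement monoid $M\supseteq M_0$. It is not cancellative, so Corollary~\ref{cor:Minimal} applies to it.

Suppose that $M$ were the type semigroup of an action of an $n$-generator group on a compact space, and let $u$ be the class of that space. Choose $r$ with $u\leq rb$. By \eqref{eq:Late} and Proposition~\ref{prop:Bound}, $a_k+3nu=b+3nu$ for all $k$. Hence $a_k+3nrb=b+3nrb$ for all $k$, contradicting \eqref{eq:Late}.
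\end{proof}

\end{document}
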